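\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On simultaneous core partitions arising from\\[3pt] numerical semigroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} The numerical semigroups containing two coprime integers $a<b$ form a natural subfamily of the $(a,b)$-core partitions. Hellus and Waldi asked for their number, and proved that it is a quasipolynomial in $b$ when $a$ is fixed. In this paper, we show that it equals the rational Catalan number times $\exp(-({1\over4}+o(1))\log^2a)$ as $a\to\infty$, uniformly in $b$, and that the same factor relates symmetric semigroups to self-conjugate cores. For any fixed number of generators of polynomially related sizes, we show that semigroups and cores have the same exponential growth.

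\section{Introduction}

A {\em partition} is a finite weakly decreasing sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of positive integers. We draw it as a {\em Young diagram} with left-aligned rows of lengths $\lambda_1,\lambda_2,\ldots$, and call it {\em self-conjugate} if the diagram equals its transpose. The {\em hook length} of a box is one more than the number of boxes to its right in its row or under it in its column. A partition with no hook length divisible by any of $a_1,\ldots,a_d$ is an {\em $(a_1,\ldots,a_d)$-core}. When $\gcd(a_1,\ldots,a_d)=1$, there are finitely many of these, and we denote their number by $C(a_1,\ldots,a_d)$.

A {\em numerical semigroup} is a cofinite subset $T$ of $\N=\{0,1,2,\ldots\}$ which contains $0$ and is closed under addition. It is {\em symmetric} if, for some integer $F$, exactly one of $x$ and $F-x$ lies in $T$ for every $x\in\Z$. Let $T_\lambda$ be the complement in $\N$ of the set of hook lengths in the first column of $\lambda$. The map $\lambda\mapsto T_\lambda$ is a bijection onto the cofinite subsets of $\N$ containing $0$, and $\lambda$ is an $a$-core exactly when $T_\lambda+a\subseteq T_\lambda$; see \cite{CHK,KN}. Thus the numerical semigroups containing $a_1,\ldots,a_d$ may be regarded as $(a_1,\ldots,a_d)$-cores, and the symmetric ones as self-conjugate cores. Figure \ref{young} gives an example. We denote their numbers by $N(a_1,\ldots,a_d)$ and $N^{\rm sym}(a_1,\ldots,a_d)$, respectively.

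\begin{figure}[h!]
\begin{center}
\begin{ytableau}
11&7&6&3&2&1\\
7&3&2\\
6&2&1\\
3\\
2\\
1
\end{ytableau}
\end{center}
\caption{A self-conjugate $(5,8)$-core $\lambda$. The set $T_\lambda=\{0,4,5,8,9,10,12,13,\ldots\}$ is a symmetric numerical semigroup.}\label{young}
\end{figure}

For coprime $a$ and $b$, the formula $C(a,b)={1\over a+b}\binom{a+b}{a}$ is due to Anderson \cite{And}. Its self-conjugate counterpart $\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}$ is due to Ford, Mai and Sze \cite{FMS}. Both are proved by means of lattice paths. For later developments, see \cite{AL,AHJ,Joh}.

Much less is known about the semigroups. Rosales et al.\ \cite{RGGJ} gave an algorithm that lists them. The following problem was raised by Hellus and Waldi \cite{HW}. It was taken up by Constantin, Houston-Edwards and Kaplan \cite{CHK} as the missing analogue of Anderson's theorem.

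\begin{prob}\label{prob}
Given coprime integers $a<b$, how many numerical semigroups contain both $a$ and $b$?
\end{prob}

Hellus and Waldi proved that, for fixed $a$, the function $N(a,b)$ is a quasipolynomial in $b$ of degree $a-1$. Their bounds on its leading coefficient amount to
$$
{1\over (a-1)!}\le\lim_{b\to\infty}{N(a,b)\over C(a,b)}\le{1\over a-1}.
$$
Explicit formulas for $a\le4$ appear in \cite{CHK}, and Kaplan and O'Neill \cite{KO} expressed the leading coefficient as the volume of a section of the group cone. All of these results keep $a$ fixed.

In this paper, we solve Problem \ref{prob} asymptotically when both generators grow, with no restriction on their ratio. All logarithms are natural.

\begin{thm}\label{main1}
As $a\to\infty$, uniformly over all $b>a$ coprime to $a$,
$$
N(a,b)={1\over a+b}\binom{a+b}{a}\exp\Big(-{1\over4}\log^2a+O(\log^{7/4}a)\Big).
$$
\end{thm}

\begin{thm}\label{main2}
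As $a\to\infty$, uniformly over all $b>a$ coprime to $a$,
$$
N^{\rm sym}(a,b)=\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}\exp\Big(-{1\over4}\log^2a+O(\log^{7/4}a)\Big).
$$
\end{thm}

For instance, $N(a,a+1)=4^a a^{-(1/4+o(1))\log a}$. We do not obtain exact formulas, and we do not claim that the exponent $7/4$ is optimal. For more generators, we prove a coarser comparison.

\begin{thm}\label{main3}
Fix $d\ge2$. For all integers $2\le a_1<\cdots<a_d$ with greatest common divisor $1$,
$$
0\le\log{C(a_1,\ldots,a_d)\over N(a_1,\ldots,a_d)}=O\big(a_1^{d/(d+1)}\log^2a_d\big),
$$
where the implied constant depends only on $d$.
\end{thm}

Every subset of $\{1,\ldots,a_1-1\}$ is the set of first-column hook lengths of a core, so $C\ge2^{a_1-1}$. Hence $\log N\sim\log C$ whenever $\log a_d=o(a_1^{1/(2d+2)})$. In the case of consecutive generators, this gives the growth rate explicitly.

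\begin{cor}\label{cor}
Fix $k\ge1$, and let $x_k$ be the positive root of $2x^{k/2}+\sum_{i=1}^{k-1}x^i=1$. Then $N(a,a+1,\ldots,a+k)^{1/a}\to1/x_k$ as $a\to\infty$.
\end{cor}

The proofs of Theorems \ref{main1} and \ref{main2} encode a semigroup by a lattice path satisfying a cyclic version of the condition that defines prefix normal words. Balister and Gerke \cite{BG} showed that there are $2^{n-\Theta(\log^2n)}$ such words of length $n$. We use two of their ideas: to compare a prefix with many disjoint blocks, and to bias the $i$-th step by about $\sqrt{(\log n)/i}$. The exact constant comes from taking L\'evy's modulus of continuity as the profile of the path. Theorem \ref{main3} rests on a different argument, which uses a discrete Brunn--Minkowski inequality of Klartag and Lehec \cite{KL}.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We first turn both counting problems into problems about sequences. An {\em interval} is a set of consecutive integers. For a sequence $y$ and a set $I$ of indices, write $y(I)=\sum_{i\in I}y_i$.

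Let $\Y(n,s)$ be the set of sequences $y=(y_1,\ldots,y_n)$ of nonnegative integers with sum $s$. Such a sequence lists the horizontal runs of a lattice path from $(0,0)$ to $(s,n-1)$, so $|\Y(n,s)|=\binom{n+s-1}{n-1}$. Extend $y$ periodically, and define $Y:\Z\to\Z$ by $Y(0)=0$ and $Y(i)-Y(i-1)=y_i$. For a sequence called $z$, we write $Z$ in place of $Y$. A {\em window} of length $j$ consists of $j$ consecutive terms of the periodic sequence. The windows $y_1,\ldots,y_j$ and $y_{n-j+1},\ldots,y_n$ are the {\em prefix} and the {\em suffix} of length $j$.

\begin{definition}
A sequence $y\in\Y(n,s)$ is {\em superadditive} if, for all $i,j\in\Z$,
\begin{equation}\label{super}
Y(i+j)\ge Y(i)+Y(j).
\end{equation}
\end{definition}

Inequality (\ref{super}) depends only on $i$ and $j$ modulo $n$. For $0<j<n$, it holds for all $i$ exactly when the prefix has the least sum among the windows of length $j$. For $-n<j<0$, it holds for all $i$ exactly when the suffix has the greatest sum among the windows of length $|j|$.

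The next lemma is the classical description of a semigroup by its Ap\'ery set, written in suitable coordinates; compare \cite{CHK,HW,KO}.

\begin{lem}\label{code}
Let $2\le a<b$ be coprime. The numerical semigroups containing $a$ and $b$ are in bijection with the superadditive sequences $z\in\Y(a,b)$. The semigroup is symmetric if and only if $z$ is a concatenation of two nonempty palindromes.
\end{lem}

\pf Given a semigroup $T$, let $w(i)$ be its least element congruent to $ib$ modulo $a$, and put $Z(i)=(ib-w(i))/a$. Then $Z(0)=0$ and $Z(i+a)=Z(i)+b$. From $w(i)\le w(i-1)+b$ we get $z_i\ge0$, and from $w(i+j)\le w(i)+w(j)$ we get superadditivity.

Conversely, let $z$ be superadditive. Then $w(i)=ib-aZ(i)$ is periodic and subadditive, so $aw(i)\ge w(ai)=0$. Also $w(1)\le b$. Hence $\bigcup_i(w(i)+a\N)$ is a numerical semigroup containing $a$ and $b$. The two constructions are mutually inverse.

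Let $F\equiv fb\pmod a$. Then $T$ is symmetric with respect to $F$ exactly when $w(i)+w(f-i)=F+a$ for all $i$. So $T$ is symmetric if and only if $w(i)+w(f-i)$ is constant for some $f$, that is, $z_i=z_{f+1-i}$ for all $i$. If $f\equiv0\pmod a$, the constant is $0$ and $w$ vanishes identically, which is impossible. For $0<f<a$, the condition says that $z_1,\ldots,z_f$ and $z_{f+1},\ldots,z_a$ are palindromes. \qed

\begin{example}
For the semigroup in Figure \ref{young} and $(a,b)=(5,8)$, the values $w(1),\ldots,w(5)$ are $8,16,4,12,0$. Thus $z=(0,0,4,0,4)$, which splits into $(0,0)$ and $(4,0,4)$.
\end{example}

In the rest of this section, $n$ is sufficiently large and $s\ge n/2$. All implied constants are absolute, and all $o(\cdot)$ terms are uniform in $s$. Put
$$
L=\log n,\qquad \mu={s\over n},\qquad \sigma=\sqrt{\mu(1+\mu)},\qquad \xi_i={y_i-\mu\over\sigma},\qquad h(i)={i\mu-Y(i)\over\sigma}.
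$$
Then $1/2\le\mu\le\sigma\le\sqrt3\mu$. For $y\in\Y(n,s)$, the function $h$ has period $n$, and (\ref{super}) reads $h(i+j)\le h(i)+h(j)$. Note that $h(j)=-\xi([1,j])$ and $h(-j)=\xi([n-j+1,n])$ for $1\le j\le n$.

For Theorem \ref{main1} we take $(n,s)=(a,b)$, and for Theorem \ref{main2} we take $(n,s)=(\lfloor a/2\rfloor+1,\lfloor b/2\rfloor)$. In these two cases, respectively,
\begin{equation}\label{sizes}
|\Y(n,s)|={a\over a+b}\binom{a+b}{a}\qquad\mbox{and}\qquad|\Y(n,s)|=\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}.
\end{equation}

The second choice comes from the following folding operation. Let $z\in\Y(a,b)$ be a concatenation of palindromes of lengths $f$ and $a-f$, where $0<f<a$. If $a$ is odd, exactly one palindrome has a middle entry. If $a$ is even, then $b$ is odd, so both have a middle entry and exactly one of these is odd. List the first half of the first palindrome, followed by the second half of the second palindrome. Each middle entry $x$ is included in its half and replaced by $\lfloor x/2\rfloor$. The resulting sequence $y\in\Y(n,s)$ is the {\em fold} of $z$. Its two parts meet between the positions $c=\lceil f/2\rceil$ and $c+1$. For each $f$, taken to be odd if $a$ is even, every $y\in\Y(n,s)$ is the fold of one or two sequences $z$.

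Define $g(i)=(ib/a-Z(i))/\sigma$, which has period $a$. Since $b/a=\mu+O(\sigma/n)$ and $Z(f)=2Y(c)+O(1)$, we have
\begin{align}
g(i)&=h(i)+O(1)&&\mbox{for }(f-a)/2\le i\le f/2,\label{fold1}\\
g(i)+g(f-i)&=g(f)=2h(c)+O(1)&&\mbox{for all }i.\label{fold2}
\end{align}

We shall count by probabilistic means. Let $G_\nu(k)=\nu^k/(1+\nu)^{k+1}$, $k\in\N$, be the geometric distribution with mean $\nu$. Under the measure $P$, let $y_1,\ldots,y_n$ be independent with distribution $G_\mu$. Let $\Sigma$ be the event that their sum is $s$. Then $P(\,\cdot\mid\Sigma)$ is uniform on $\Y(n,s)$.

\begin{lem}\label{geom}
There is an absolute constant $\delta>0$ with the following properties. Let $|\theta|,|t|\le\delta$, let $\nu=\mu+\sigma\theta$, and let $X$ have distribution $G_\nu$.
\begin{itemize}
\item[{\upshape(i)}] $\log\E\exp(t(X-\nu)/\sigma)={t^2\over2}\big(1+O(|\theta|+|t|)\big)$.
\item[{\upshape(ii)}] The variable $\log(G_\nu(X)/G_\mu(X))$ has mean $D(\theta)={\theta^2\over2}+O(|\theta|^3)$ and variance $O(\theta^2)$.
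\item[{\upshape(iii)}] For all $r$ and $k$, we have $P(y_1+\cdots+y_r=k)=O(1/(\sigma\sqrt r))$. If $k=r\nu$ is an integer, this probability is within constant factors of $e^{-rD(\theta)}/(\sigma\sqrt r)$.
\end{itemize}
\end{lem}

\pf The variance of $X$ is $\nu(1+\nu)=\sigma^2(1+O(|\theta|))$. The left side of (i) equals $-t\nu/\sigma-\log(1-\nu(e^{t/\sigma}-1))$. This is analytic and uniformly bounded in the complex disc $|t|\le1/8$, so (i) follows from its Taylor expansion.

The mean in (ii) is $\nu\log{\nu\over\mu}-(1+\nu)\log{1+\nu\over1+\mu}$. As a function of $\nu$, it has a double zero at $\mu$ and second derivative $1/(\nu(1+\nu))$. The variable itself is affine in $X$ with slope $O(|\theta|/\sigma)$. This gives (ii).

The probability in (iii) is ${r\over k+r}\binom{k+r}{r}\mu^k(1+\mu)^{-k-r}$. For $k=r\nu$, Stirling's formula shows that it is within constant factors of $e^{-rD(\theta)}/\sqrt{r\nu(1+\nu)}$. Its maximum over $k$ is attained at $k=\lfloor(r-1)\mu\rfloor$, where $\theta=O(1/r)$. This gives the uniform bound for large $r$. For bounded $r$, use $G_\mu(k)\le1/\sigma$. \qed

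In particular, $P(\Sigma)$ is of order $1/(\sigma\sqrt n)$. Since $G_\mu(k)\le1/\sigma$, every event $B$ that involves at most $n-1$ of the coordinates satisfies
\begin{equation}\label{cond}
P(B\mid\Sigma)=O(\sqrt n\,P(B)).
\end{equation}

\subsection{On the upper bounds}

Put
$$
j_0=\lceil L^3\rceil,\qquad j_1=\lfloor n/L^8\rfloor,\qquad j_2=\lfloor n/L^5\rfloor,\qquad \phi(x)=\sqrt{2x\log{n\over xL^4}}.
$$

\begin{lem}\label{rare}
Fix $1\le c<n$, and choose $y$ uniformly from $\Y(n,s)$.
\begin{itemize}
\item[{\upshape(i)}] With probability at least $1-\exp(-L^{5/2})$, for every $j_0\le j\le j_2$ there are intervals $I^-,I^+\subseteq[1,n]\setminus\{c,c+1\}$ of length $j$ with $\xi(I^-)\le-\phi(j)$ and $\xi(I^+)\ge\phi(j)$.
\item[{\upshape(ii)}] The probability that $h(j)\ge\phi(j)$ and $h(-j)\ge\phi(j)$ for all $j_0\le j\le j_1$ is at most $\exp(-L^2/4+O(L\log L))$.
\item[{\upshape(iii)}] If $\min(c,n-c)\le j_1$, then $h(c)\ge\sqrt{j_2}$ has probability at most $\exp(-L^{5/2})$.
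\end{itemize}
\end{lem}

\pf In each case we estimate a probability under $P$ and then apply (\ref{cond}).

(i) Let $I$ have length $j$, and put $x=\phi(j)/\sqrt j\le\sqrt{2L}$. There are at least ${1\over2}\sigma\sqrt{j/L}$ values of $y(I)$ for which $x\le\xi(I)/\sqrt j\le x+L^{-1/2}$. For each of them, $\theta=\xi(I)/j$ satisfies $jD(\theta)=x^2/2+O(1)$, because $j\ge L^3$. By Lemma \ref{geom}(iii), there is a constant $\kappa>0$ such that
$$
P(\xi(I)\ge\phi(j))\ge\kappa L^{-1/2}e^{-x^2/2}=\kappa L^{7/2}j/n.
$$
The same bound holds for $-\xi(I)$. There are at least $n/(2j)$ disjoint intervals of length $j$ avoiding $c$ and $c+1$. So the statement fails with $P$-probability at most $2n\exp(-\kappa L^{7/2}/2)$.

(ii) The function $\phi$ is increasing and concave on $[0,j_1]$. Put $t_i=\phi(i)-\phi(i-1)$ for $j_0\le i\le j_1$, put $t_i=t_{j_0}$ for $1\le i<j_0$, and put $t_{j_1+1}=0$. The $t_i$ are weakly decreasing, $t_1=O(1/L)$, and $t_1+\cdots+t_j\le\phi(j)$ for $j_0\le j\le j_1$. If $h(j)\ge\phi(j)$ throughout this range, summation by parts gives
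$$
-\sum_{i=1}^{j_1}t_i\xi_i=\sum_{j=j_0}^{j_1}(t_j-t_{j+1})h(j)\ge\sum_{j=j_0}^{j_1}(t_j-t_{j+1})(t_1+\cdots+t_j)=\sum_{i=1}^{j_1}t_i^2.
$$
By Markov's inequality and Lemma \ref{geom}(i), this has probability at most $\exp\big(-({1\over2}-O({1\over L}))\sum t_i^2\big)$. With $u=\log(n/(xL^4))$, we have $\phi'(x)^2=(u-1)^2/(2xu)\ge(u-2)/(2x)$. Therefore
$$
\sum t_i^2\ge\int_{j_0}^{j_1}\phi'(x)^2\,dx\ge{L^2\over4}-O(L\log L),
$$
and the probability is at most $\exp(-L^2/8+O(L\log L))$. The conditions on $h(-j)$ obey the same bound and involve a disjoint set of coordinates. Multiplying the two bounds proves (ii).

(iii) On $\Sigma$ we have $h(c)=-\xi([1,c])=\xi([c+1,n])$, and one of these sums has at most $j_1$ terms. Markov's inequality and Lemma \ref{geom}(i), with $|t|=\sqrt{j_2}/(2j_1)$, show that this sum reaches $\sqrt{j_2}$ with probability at most $\exp(-j_2/(4j_1))$. As $j_2/j_1\sim L^3$, the claim follows. \qed

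\begin{thm}\label{upper}
With the respective choices of $(n,s)$, each of $N(a,b)$ and $N^{\rm sym}(a,b)$ is at most $|\Y(n,s)|\exp(-L^2/4+O(L\log L))$.
\end{thm}

\pf A superadditive sequence with the property in Lemma \ref{rare}(i) also has the property in Lemma \ref{rare}(ii). This proves the bound on $N(a,b)$.

For $N^{\rm sym}(a,b)$, fix $f$. Let $z$ be a superadditive concatenation of palindromes of lengths $f$ and $a-f$, and suppose that its fold $y$ has the property in (i). The intervals $I^{\pm}$ avoid $c$ and $c+1$, so they give windows of $z$. We distinguish two cases.

Case 1. $\min(c,n-c)>j_1$. Then $y$ and $z$ have the same prefixes and suffixes of length at most $j_1$. Hence $y$ has the property in (ii).

Case 2. $\min(c,n-c)\le j_1$. The proof of Lemma \ref{code} shows that $g\ge0$, so $g(f)=\max g$ by (\ref{fold2}). Along the window $I^-$ of length $j_2$, the function $g$ rises by at least $\phi(j_2)-O(1)$. Since $\phi(j_2)\ge\sqrt{2j_2\log L}$, relation (\ref{fold2}) yields $h(c)\ge\sqrt{j_2}$, which is the event in (iii).

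Thus, for each $f$, the possible folds form a proportion at most $\exp(-L^2/4+O(L\log L))$ of $\Y(n,s)$. There are fewer than $a$ values of $f$, and each fold comes from at most two sequences $z$. \qed

\subsection{On the lower bounds}

We now construct many sequences for which $h$ rises steeply on both sides of $0$ and is nearly constant far from $0$. Put
$$
J=\lceil L^{5/3}\rceil,\qquad R=\lfloor n/10\rfloor,\qquad c=\lfloor n/2\rfloor,
$$
and, for $1\le i\le n$,
$$
\tau_i=\sqrt{2\log(n/i)}+L^{1/4},\qquad\theta_i={\tau_i\over2\sqrt i},\qquad\alpha_i={\mu\over18}\,n^{-8/i},\qquad\beta_i=70\mu\Big(1+{L\over i}\Big).
$$
The sequence $\alpha_i$ increases, the other three decrease, and $\theta_J=O(L^{-1/3})$. Let $H=\sum_{J<i\le R}\theta_i$, which is at least a constant times $L^{1/4}\sqrt n$.

Call an index $i$ {\em inner} if $J<i\le n-J$, and {\em central} if $R<i\le n-R$. Define $m_i=-\theta_i$ and $m_{n+1-i}=\theta_i$ for $J<i\le R$, and $m_i=0$ for central $i$. Let $\eta_i=\xi_i-m_i$ for inner $i$, and $\eta_i=0$ otherwise.

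\begin{definition}
A sequence $y\in\Y(n,s)$ is {\em good} if it satisfies the following conditions.
\begin{itemize}
\item[{\upshape(G1)}] $y_1\le\cdots\le y_J$ and $y_{n-J+1}\le\cdots\le y_n\le2\beta_1$. Moreover, $y_i\le\alpha_i$ and $y_{n+1-i}\ge\beta_i$ for $1\le i\le J$.
\item[{\upshape(G2)}] Let $1\le j\le J$, and let $I$ be an interval of inner indices. If $|I|=\lceil j/2\rceil$, then $y(I)\ge j\lfloor\alpha_j\rfloor$. If $|I|=j$, then $y(I)\le32\mu(j+L)$.
\item[{\upshape(G3)}] If $J<j\le R$ and $I\subseteq[1,n]$ is an interval with $|I|\le j$, then
$$|\eta(I)|\le\big(\sqrt{2\log(n/j)}+L^{1/5}\big)\sqrt j.$$
\item[{\upshape(G4)}] If the interval $I$ in {\upshape(G3)} lies entirely within distance $2jL$ of $0$, $c$ or $n$, then $|\eta(I)|\le L^{1/5}\sqrt j$.
\end{itemize}
\end{definition}

\begin{lem}\label{many}
The proportion of good sequences in $\Y(n,s)$ is at least $\exp(-L^2/4-O(L^{7/4}))$.
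\end{lem}

\pf Let $A$ be the event (G1). We have $P(y_i\ge k)=q^k$, where $q=\mu/(1+\mu)$ lies between $e^{-1/\mu}$ and $e^{-1/(3\mu)}$. It follows that
$$
P(y_i\le\alpha_i)\ge{\alpha_i\over6\mu},\qquad P(\beta_i\le y_{n+1-i}\le2\beta_1)\ge{1\over2}q^{\beta_i+1},
$$
and both bounds are $\exp(-O(1+L/i))$. Sorting the first $J$ entries, and likewise the last $J$ entries, preserves these inequalities. So the monotonicity in (G1) costs a factor of at most $(J!)^2$, and
\begin{equation}\label{PA}
P(A)\ge\exp(-O(J\log J))\ge\exp(-O(L^{7/4})).
\end{equation}

Define a measure $Q$ as follows. The $2J$ entries that are not inner are distributed as under $P(\,\cdot\mid A)$. Independently of them and of each other, the inner entries $y_i$ are geometric with means $\mu+\sigma m_i\in[\mu/2,2\mu]$. In particular, each $\eta_i$ has mean $0$.

We first deal with the conditioning on $\Sigma$. Since $\sum m_i=0$, the sum of the $\xi_i$ over the noncentral indices has mean $O(JL)$ and variance $O(n)$ under $Q$. It is therefore $O(\sqrt n)$ with probability at least $1/2$. Applying Lemma \ref{geom}(iii) to the central entries, we find that $Q(\Sigma)$ is of order $1/(\sigma\sqrt n)$, like $P(\Sigma)$. The same lemma then shows that
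\begin{equation}\label{condQ}
Q(B\mid\Sigma)=O(Q(B))
\end{equation}
for every event $B$ that involves at most $2R$ central entries. Every event in the union bounds below is of this kind.

Consider (G2). Its first inequality is trivial if $\alpha_j<1$. Otherwise put $r=\lceil j/2\rceil$. The number of $r$-tuples in $\N^r$ with sum at most $2r\alpha_j$ is at most $(e(2\alpha_j+1))^r\le(9\alpha_j)^r$. Each has probability at most $(2/\mu)^r$. So the inequality fails for a given $I$ with probability at most $n^{-8r/j}\le n^{-4}$. Next, $\E_Q\exp(y_i/(8\mu))\le2$ for inner $i$. Hence the second inequality fails for a given $I$ with probability at most $2^je^{-4(j+L)}\le n^{-4}$. The sum of these bounds over all $j$ and $I$ is $o(1)$.

We turn to (G3) and (G4). By Lemma \ref{geom}(i) and Bernstein's inequality for sub-gamma variables \cite[Section 2.4]{BLM}, there is a constant $C_0$ such that
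\begin{equation}\label{bern}
Q\Big(|\eta(I)|>(1+C_0L^{-1/3})\sqrt{2\ell u}+C_0u\Big)\le2e^{-u}\qquad\mbox{whenever }|I|\le\ell,\ u>0.
\end{equation}
Call $\ell$ a {\em scale} if $\ell=J(1+1/L)^p\le2R$ for some $p\in\N$. There are $O(L^2)$ scales. For each scale, cut the positive integers into consecutive blocks of length $\lceil\ell/L\rceil$. An {\em $\ell$-interval} is an interval in $[1,n]$ of length at most $\ell$ which is a union of blocks. We apply (\ref{bern}) to three families:
\begin{itemize}
\item all intervals $I$ of length at most $R$, with $\ell=|I|$ and $u=3L$;
\item for each scale, all $O(L^2n/\ell)$ of the $\ell$-intervals, with $u=\log(n/\ell)+6\log L$;
\item for each scale, the $O(L^3)$ $\ell$-intervals within distance $2\ell L$ of $0$, $c$ or $n$, with $u=6\log L$.
\end{itemize}
The failure probabilities add up to $O(1/L)$. Suppose that none of these failures occurs, and let $j$ and $I$ be as in (G3). Choose a scale with $j\le\ell\le(1+1/L)j$. Split $I$ into an $\ell$-interval, possibly empty, and at most two intervals of length at most $\ell/L$. Since $L\le L^{1/6}\sqrt j$, the short pieces contribute $O(L^{1/6}\sqrt j)$ to $|\eta(I)|$. The $\ell$-interval contributes at most $\sqrt{2j\log(n/j)}+O(L^{1/6}\sqrt j)$, and only $O(L^{1/6}\sqrt j)$ in the situation of (G4). So (G3) and (G4) hold.

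Finally, on $A$, the quantity $\log(Q(y)/P(y))+\log P(A)$ is a sum of independent variables of the kind in Lemma \ref{geom}(ii). We have
$$
\sum_{J<i\le R}\theta_i^2=\sum_{J<i\le R}{2\log(n/i)+O(L^{3/4})\over4i}\le{L^2\over4}+O(L^{7/4}).
$$
Each $\theta_i$ is used twice and is $O(L^{-1/3})$. Hence, under $Q$, that quantity has mean at most $L^2/4+O(L^{7/4})$ and variance $O(L^2)$. By (\ref{PA}) and Chebyshev's inequality,
\begin{equation}\label{ratio}
P(y)\ge Q(y)\exp(-L^2/4-O(L^{7/4}))
\end{equation}
outside an event of $Q$-probability $o(1)$ which involves no central entry.

By (\ref{condQ}), the good sequences satisfying (\ref{ratio}) have $Q$-probability $(1-o(1))Q(\Sigma)$. Summing (\ref{ratio}) over them and dividing by $P(\Sigma)$ proves the lemma. \qed

\begin{lem}\label{good}
Every good sequence $y$ has the following properties.
\begin{itemize}
\item[{\upshape(i)}] $h(i)\le1.01H$ for all $i$, and $h(i)\ge0.99H$ for $R\le i\le n-R$.
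\item[{\upshape(ii)}] The sequence $y$ is superadditive.
\item[{\upshape(iii)}] Let $1\le j\le R$, and let $I_1,I_2\subseteq[c-j,c+j]$ be intervals of length at most $j$ with $|I_1|+|I_2|\in\{j,j+1\}$. Then
$$
y([1,j])\le y(I_1)+y(I_2)<y([n-j+1,n]).
$$
\end{itemize}
\end{lem}

\pf (i) Every interval in $[1,n]$ splits into at most $11$ intervals of length at most $R$. So (G3) gives $|\eta([1,i])|=O(L^{1/5}\sqrt n)=o(H)$. The entries that are not inner contribute $O(JL)=o(H)$ to $h(i)$. Thus, up to $o(H)$, the value $h(i)$ is the sum of $-m_k$ over the inner indices $k\le i$. This sum is at most $H$, with equality for $R\le i\le n-R$.

(ii) We begin with bounds on the prefixes and suffixes. For $1\le j\le J$, condition (G1) gives
\begin{equation}\label{short}
y([1,j])\le j\lfloor\alpha_j\rfloor,\qquad y([n-j+1,n])\ge70\mu(j+L).
\end{equation}
It also gives $\xi_i\le-1/2$ and $\xi_{n+1-i}\ge1/2$ for $i\le J$. For $J<j\le R$, we have $\sum_{J<i\le j}\theta_i\ge\tau_j(\sqrt j-\sqrt{J+1})$ and $\tau_j\sqrt{J+1}\le J/2$. Together with (G4), this yields
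\begin{equation}\label{long}
\min(h(j),h(-j))\ge(\tau_j-L^{1/5})\sqrt j\qquad(J<j\le R).
\end{equation}

We claim that every interval $I$ of length $j\le R$ satisfies
\begin{equation}\label{claim}
\begin{array}{ll}
y(I)\ge y([1,j])&\mbox{if }I\subseteq[j+1,n],\\[2pt]
y(I)\le y([n-j+1,n])&\mbox{if }I\subseteq[1,n-j].
\end{array}
\end{equation}

Case 1. $j\le J$. The inner indices of $I$ form an interval $I'$, say of length $j'$. By (G2) and (\ref{short}), the sum $y(I')$ lies between the sums of the prefix and the suffix of length $j'$. By (G1), the other $j-j'$ entries are at least $y_j$ when $I\subseteq[j+1,n]$, and at most $y_{n-j+1}$ when $I\subseteq[1,n-j]$. The prefix and the suffix of length $j$ are weakly increasing, so (\ref{claim}) follows.

Case 2. $j>J$. Let $I=[i+1,i+j]$ with $i\ge j$. Then $-\xi(I)\le j\theta_i+|\eta(I)|$. If $i\le jL$, then (G4) bounds the right side by $(\tau_j/2+L^{1/5})\sqrt j$. If $i>jL$, then $j\theta_i\le\sqrt j$, and (G3) bounds it by $(1+\sqrt{2\log(n/j)}+L^{1/5})\sqrt j$. By (\ref{long}), both bounds are at most $h(j)$. This is the first inequality of (\ref{claim}). The second follows in the same way after reversing the indices and changing signs.

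Now we verify (\ref{super}). We may assume that $i,j\in(-n/2,n/2]$ and $0<|j|\le|i|$. Suppose first that $|j|\le R$. Modulo $n$, the window between the positions $i$ and $i+j$ lies in $[j+1,n]$ if $j>0$, and in $[1,n-|j|]$ if $j<0$. So (\ref{claim}) applies. If $|j|>R$, then (i) gives $h(i)+h(j)\ge1.98H>h(i+j)$.

(iii) Both intervals consist of central indices. Suppose that $j\le J$. One of them has length at least $\lceil j/2\rceil$, so (G2) gives $j\lfloor\alpha_j\rfloor\le y(I_1)+y(I_2)\le64\mu(j+L)$. Now use (\ref{short}). If $j>J$, then (G4) gives $y(I_1)+y(I_2)=j\mu+O(\sigma L^{1/5}\sqrt j)$. Now use (\ref{long}) and $\tau_j\ge L^{1/4}$. \qed

\begin{lem}\label{unfold}
Let $(n,s)=(\lfloor a/2\rfloor+1,\lfloor b/2\rfloor)$ and $f=2c-1$. Let $z\in\Y(a,b)$ be a concatenation of palindromes of lengths $f$ and $a-f$. If its fold $y$ is good, then $z$ is superadditive.
\end{lem}

\pf Write $z$ around a circle, and cut the circle at the centres of the two palindromes. Give $\lfloor x/2\rfloor$ of each middle entry $x$ to either side. One arc then reads $y_{c+1},\ldots,y_n,y_1,\ldots,y_c$, and the other is its reversal.

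Consider a window of $z$ of length $j\le R$. If it does not straddle a cut, it is a window of $y$, possibly reversed. If it does, its sum is $y(I_1)+y(I_2)+\varepsilon$, where $\varepsilon\in\{0,1\}$ and $I_1,I_2$ are as in Lemma \ref{good}(iii). In both cases, Lemma \ref{good} places its sum between the sums of the prefix and the suffix of $y$ of length $j$. These are also the prefix and the suffix of $z$. Hence $g(i+j)\le g(i)+g(j)$ whenever $j$ is within distance $R$ of a multiple of $a$.

Put $l=f-i-j$. By (\ref{fold2}), the inequality $g(i+j)\le g(i)+g(j)$ is equivalent to
\begin{equation}\label{three}
g(i)+g(j)+g(l)\ge g(f),
\end{equation}
which is symmetric in $i$, $j$ and $l$. So we may assume that all three are at distance greater than $R$ from the multiples of $a$.

By (\ref{fold2}) and Lemma \ref{good}(i), we have $1.97H\le g(f)\le2.03H$. Modulo $a$, either $i$ or $f-i$ lies in the range of (\ref{fold1}). In the first case $g(i)\ge0.98H$. In the second case $g(i)=g(f)-g(f-i)\ge1.97H-1.02H=0.95H$. The same bounds hold for $j$ and $l$, and (\ref{three}) follows. \qed

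Lemmas \ref{code}, \ref{many}, \ref{good} and \ref{unfold} give the matching lower bound.

\begin{thm}\label{lower}
With the respective choices of $(n,s)$, each of $N(a,b)$ and $N^{\rm sym}(a,b)$ is at least $|\Y(n,s)|\exp(-L^2/4-O(L^{7/4}))$.
\end{thm}

In both cases $L=\log a+O(1)$. Theorems \ref{main1} and \ref{main2} now follow from (\ref{sizes}) and Theorems \ref{upper} and \ref{lower}.

\section{Proof of Theorem \ref{main3}}

In this section, implied constants depend only on $d$. Let $S$ be the semigroup generated by $a_1,\ldots,a_d$, and put $m=a_1$ and $M=ma_d$.

Let $\mathcal W$ be the set of functions $w:\Z/m\Z\to\Z$ such that $w(x)\equiv x\pmod m$ and $w(x+a_i)\le w(x)+a_i$ for all $x$ and $i$. For $w\in\mathcal W$, the set $E_w=\bigcup_x(w(x)+m\N)$ satisfies $E_w+S\subseteq E_w$. Every residue is a sum of fewer than $m$ generators, so $\max w-\min w\le M$. Through $T_\lambda=E_w$, the $(a_1,\ldots,a_d)$-cores correspond to the functions $w\in\mathcal W$ with $\min w=0$.

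We show that many functions in $\mathcal W$ are nearly constant, and then turn these into semigroups. For the first step we need the following inequality, in which rounding is done coordinatewise.

\begin{thm}{\upshape(\cite{KL}; see also \cite{HKS})}\label{BM}
Let $A_1,A_2,A_3$ be finite subsets of $\Z^m$. If $\lfloor(x+y)/2\rfloor$ and $\lceil(x+y)/2\rceil$ belong to $A_3$ for all $x\in A_1$ and $y\in A_2$, then $|A_1||A_2|\le|A_3|^2$.
\end{thm}

\begin{definition}
For a real function $u$ on $\Z/m\Z$, let $\bar u$ denote its mean value. For $\rho\ge0$, define the finite set
$$
V(u,\rho)=\{w\in\mathcal W\mid w(x)\le u(x)+\rho\mbox{ for all }x,\mbox{ and }\bar w\ge\bar u-\rho\}.
$$
\end{definition}

\begin{lem}\label{flat}
Let $0\le u\le M$ and $p=\lceil\log_2M\rceil$. Then $|V(u,\rho)|\le|V(\bar u,\rho+(2p+1)m)|$, where $\bar u$ is viewed as a constant function.
\end{lem}

\pf Let $0\le\gamma<m$ and $u'(x)=u(x-\gamma)$. Sending $w$ to the function $x\mapsto w(x-\gamma)+\gamma$ injects $V(u,\rho)$ into $V(u',\rho+m)$.

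Write $w(x)=x+mk_x$ for $0\le x<m$. In the coordinates $k_x$, the set $\mathcal W$ is defined by inequalities of the form $k_{x'}-k_x\le e$ with $e\in\Z$. These are preserved by taking a midpoint and then rounding all coordinates down, or all of them up. The rounding changes each value of $w$ by at most $m/2$. So Theorem \ref{BM} gives
$$
|V(u,\rho)|^2\le|V(u,\rho+m)|\,|V(u',\rho+m)|\le\Big|V\Big({u+u'\over2},\rho+2m\Big)\Big|^2.
$$
Apply this successively with $\gamma\equiv1,2,4,\ldots,2^{p-1}\pmod m$. We obtain $|V(u,\rho)|\le|V(u^*,\rho+2pm)|$, where $u^*$ is the average of $2^p$ consecutive translates of $u$. The function $u^*$ has mean $\bar u$, and $|u^*-\bar u|\le mM/2^p\le m$. \qed

For $r>0$, let $B(r)$ be the set of residues modulo $m$ of the sums $c_2a_2+\cdots+c_da_d$ with $c_i\in\N$ and $c_ia_i<r$. For a positive integer $k$, the range of $c_i$ in $B(kr)$ is covered by $k$ translates of its range in $B(r)$. Hence
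\begin{equation}\label{doubling}
|B(kr)|\le k^{d-1}|B(r)|.
\end{equation}
Put $K=\lceil m^{1/(d+1)}\rceil$, so that $2\le K\le m$. Let $r$ be the least number of the form $2^im$ with $|B(r)|\ge K$. Since $|B(m)|=1$ and $|B(M)|=m$, we have $m<r<2M$ and $|B(r)|=O(K)$.

\begin{lem}\label{net}
There is a function $u$ with $0\le u\le M$ such that
$$
|V(u,dr)|\ge C(a_1,\ldots,a_d)\exp\big(-O(mK^{-1}\log^2M)\big).
$$
\end{lem}

\pf A random translate of $B(r)$ contains a given residue with probability at least $K/m$. So there is a set $X$ of at most $1+(m/K)\log m$ residues with $X+B(r)=\Z/m\Z$. Fix a map $\pi:\Z/m\Z\to X$ such that $x-\pi(x)\in B(r)$ for all $x$.

Let $w\in\mathcal W$ have minimum $0$. For $\gamma\in\Z/m\Z$, put $u_\gamma(x)=w(\pi(x-\gamma)+\gamma)$. The inequalities defining $\mathcal W$ give $w\le u_\gamma+dr$. The average of $\bar u_\gamma$ over all $\gamma$ is $\bar w$, so $\bar u_\gamma\le\bar w$ for some $\gamma$. For this $\gamma$, we have $w\in V(u_\gamma,dr)$. As $w$ and $\gamma$ vary, at most $m(M+1)^{|X|}$ functions $u_\gamma$ occur. The lemma follows from the pigeonhole principle. \qed

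Put $t=Kr$ and $\rho=dr+(2p+1)m=O(r\log M)$. Apply Lemma \ref{flat} to the function given by Lemma \ref{net}, and then add a suitable multiple of $m$ to all members of $V(\bar u,\rho)$. We obtain a family $\mathcal V\subseteq\mathcal W$ such that
\begin{equation}\label{family}
|\mathcal V|\ge C(a_1,\ldots,a_d)\exp\big(-O(mK^{-1}\log^2M)\big),
\end{equation}
and such that $w\le2t$ and $\bar w\ge2t-3\rho$ for every $w\in\mathcal V$.

The last step uses a familiar device from the enumeration of semigroups \cite{Bac}: the sum of two integers larger than half the greatest gap is never a gap.

\begin{lem}\label{semigroup}
For $w\in\mathcal V$, the set $T(w)=S\cup(E_w\cap[t,\infty))$ is a numerical semigroup. Each semigroup arises from at most $\exp(O(mK^{-1}\log^2M))$ members of $\mathcal V$.
\end{lem}

\pf The set $T(w)$ is closed under adding elements of $S$. It contains every integer that is at least $2t$, and hence every sum of two elements of $E_w\cap[t,\infty)$. So it is a numerical semigroup.

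Let $w'(x)$ be the least element of $T(w)$ in the residue class $x$. Call $x$ {\em exceptional} if $x\in B(2t)$ or $w'(x)<t+m$. The set of exceptional residues is determined by $T(w)$. If $x\notin B(2t)$, then $S$ has no element below $2t$ in the class $x$, so $w'(x)$ is the least element of $E_w\cap[t,\infty)$ in that class. In particular, $w(x)=w'(x)$ for every residue that is not exceptional.

By (\ref{doubling}), we have $|B(2t)|=O(K^d)=O(m/K)$. Every exceptional residue outside $B(2t)$ satisfies $2t-w(x)>t-m\ge t/2$. The function $2t-w$ is nonnegative with mean at most $3\rho$, so there are at most $6\rho m/t=O(mK^{-1}\log M)$ such residues. Finally, all values of $w$ lie in $[2t-3\rho-M,2t]$, which contains $M^{O(1)}$ integers. This bounds the number of choices for the exceptional values of $w$. \qed

Since $m/K\le a_1^{d/(d+1)}$ and $\log M\le2\log a_d$, Lemma \ref{semigroup} and (\ref{family}) prove Theorem \ref{main3}.

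It remains to deduce Corollary \ref{cor}. By a theorem of Amdeberhan and Leven \cite{AL}, the number $C(a,a+1,\ldots,a+k)$ counts the paths from $(0,0)$ to $(a,0)$ in the closed upper half-plane with steps $(k/2,\pm1)$ and $(i,0)$, where $1\le i<k$. Put $\psi(x)=\sum_{i=1}^{k-1}x^i$. The generating function $\Phi$ of these paths satisfies $\Phi=1+\psi\Phi+x^k\Phi^2$. Its radius of convergence is the least positive zero of $(1-\psi)^2-4x^k$, namely $x_k$. Paths can be concatenated, so Fekete's lemma gives $C(a,a+1,\ldots,a+k)^{1/a}\to1/x_k$. Theorem \ref{main3} with $d=k+1$ now yields Corollary \ref{cor}.

\end{document}
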